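\documentclass[11pt]{article}
\usepackage{amsmath,amsthm,amssymb}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}

\newcommand{\BZ}{\mathbb{Z}}
\newcommand{\BR}{\mathbb{R}}
\newcommand{\ep}{\epsilon}
\DeclareMathOperator{\tr}{tr}

\begin{document}
\title{A polynomial bound for the multiplicity of a Markov number}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We prove that an integer $m\geq 5$ with $\omega(m)$ distinct prime factors is the largest entry of fewer than $4\omega(m)^{5/3}$ Markov triples, and of fewer than $11/\delta^2$ if one of $m$, $3m-2$, $3m+2$ is divisible by an odd prime power at least $(3m)^\delta$.
\end{abstract}

\section{Introduction}

The solutions of
\begin{equation}\label{markov}
a^2+b^2+m^2=3abm
\end{equation}
in positive integers $a\leq b\leq m$ are called Markov triples, and their entries are called Markov numbers. Let $N(m)$ be the number of Markov triples with largest entry $m$. The uniqueness conjecture, which goes back to Frobenius \cite{Fro}, asserts that $N(m)\leq 1$.

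Baragar \cite{Bar} proved the conjecture when one of $m$, $3m-2$, $3m+2$ is a prime, twice a prime or four times a prime. Button \cite{Bu1} also treated prime $m$, and Schmutz \cite{Sch} treated prime powers. Lang and Tan \cite{LT} found a simple proof for prime powers, and Zhang \cite{Zha} extended the criterion on $3m\pm 2$ to prime powers.

Button \cite{Bu2} later allowed $m$ to be a prime power times a cofactor below $m^{1/4}$, and Chen and Chen \cite{CC} allowed small cofactors in $3m\pm 2$. Each of these results requires one prime power to make up most of the number in question.

There are also bounds in terms of the size of $m$. The strict convexity of the norm of McShane and Rivin \cite{MR}, with Jarn\'{\i}k's theorem on lattice points on convex curves, gives $N(m)\ll(\log m)^{2/3}$. A recent preprint of Doan, Li and Nguyen \cite{DLN} reduces this to $N(m)\ll(\log\log m)^2$.

This paper concerns the dependence of $N(m)$ on the factorization of $m$. A Markov triple is determined by $m$ and the pair of square roots $\pm a/b$ of $-1$ modulo $m$ (see \cite{Aig}). This gives the classical bound
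\[
N(m)\leq 2^{\omega(m)-1},
\]
where $\omega(m)$ is the number of distinct prime factors of $m>1$. To our knowledge, no bound subexponential in $\omega(m)$ has been obtained before. We prove a polynomial bound. We also show that $N(m)$ is bounded as soon as some prime power factor exceeds an arbitrarily small fixed power of $m$.

\begin{thm}\label{thm1}
For every $m\geq 5$ we have $N(m)<4\omega(m)^{5/3}$. Moreover, if $\delta>0$ and one of $m$, $3m-2$, $3m+2$ is divisible by an odd prime power $P\geq(3m)^\delta$, then $N(m)<11/\delta^2$.
\end{thm}

This falls short of the uniqueness conjecture, and it does not bound $N(m)$ by an absolute constant. It shows that $N(m)$ can tend to infinity only along a sequence on which every prime factor of $m(9m^2-4)$ is $m^{o(1)}$.

The classical argument compares two triples whose square roots of $-1$ agree at every prime. We use a gap principle that applies to any two triples and takes account of all the primes at which they agree. It turns the triples into a binary code close to the Plotkin range. Weighted codes were used in this way by Lenstra \cite{Len} for divisors in residue classes, and by Cilleruelo and C\'ordoba \cite{CiCo} for lattice points on short arcs.

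Theorem \ref{thm1} follows from the more precise estimates below.

\begin{thm}\label{thm2}
Let $m\geq 5$ be a Markov number with $r$ distinct odd prime factors, and let $P>1$ be an odd prime power.
\begin{itemize}
\item[(i)] If $P$ divides $m$, then $N(m)<\frac43\left(\frac{\log 3m}{\log P}\right)^2$.
\item[(ii)] If $P$ divides $3m-2$ or $3m+2$, then $N(m)<\frac{32}{3}\left(\frac{\log 3m}{\log P}\right)^2$.
\item[(iii)] We have $N(m)<\min\left\{\frac43r\left(r+\frac65\right),\,4r^{5/3}\right\}$.
\end{itemize}
\end{thm}

The bound in (iii) is smaller than $2^{r-1}$ for every $r\geq 8$.

The method also applies to Dujella's conjecture (see \cite{MRW}) that
\begin{equation}\label{duj}
x^2-(k^2+1)y^2=k^2
\end{equation}
has at most one solution in positive integers with $y<k-1$. Let $E(k)$ be the number of such solutions.

\begin{thm}\label{thm3}
If a prime power $P>2$ divides $k$, then $E(k)<\frac{32}{3}\left(\frac{\log 3k}{\log P}\right)^2$. In particular $E(k)\ll\omega(k)^2$ for $k\geq 3$.
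\end{thm}

Section 2 places the triples on a hyperbola and derives the gap principle from congruences. Section 3 bounds the density of points that obey this principle and agree at one large prime. Section 4 gives a second density bound, in terms of the number of primes, by an eigenvalue argument. The theorems are deduced in Section 5. The only fact about Markov triples that we quote is that the entries of a positive solution of (\ref{markov}) are pairwise coprime \cite{Aig}.

\section{A gap principle from congruences}

Fix a Markov number $m\geq 5$. By coprimality, each triple with largest entry $m$ has $a<b<m$. Since $m$ divides $a^2+b^2$, it is divisible by neither $3$ nor $4$. Put
\[
D=9m^2-4,\qquad Q(X,Y)=X^2-3mXY+Y^2,
\]
and let $m_0$ and $D_0$ be the odd parts of $m$ and $D$. Define $L>0$ by $2\cosh L=3m$, so that $2\sinh L=\sqrt D$ and $L<\log 3m$.

The branch of $Q(x,y)=-m^2$ in the positive quadrant is parametrized bijectively by
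\[
x(t)=\frac{m\cosh t}{\sinh L},\qquad y(t)=\frac{m\cosh(t-L)}{\sinh L}\qquad(t\in\BR).
\]
Write $(x,y)$ and $(x',y')$ for the points with parameters $t$ and $t'$. The addition formulas give
\begin{align}
xy'-x'y&=\frac{2m^2}{\sqrt D}\sinh(t-t'),\label{det}\\
Q(x-x',y-y')&=4m^2\sinh^2\frac{t-t'}{2}.\label{chord}
\end{align}

The reflections $t\mapsto -t$ and $t\mapsto L-t$ send $(x,y)$ to $(x,3mx-y)$ and $(y,x)$ respectively, so they preserve integer points. For a Markov triple $(a,b,m)$ we have $a<b<3ma-b$, which means that the parameter of $(a,b)$ lies in $(0,L/2)$.

Let $T$ be the union of the sets $\pm t+L\BZ$ over these $N(m)$ parameters. Then $T$ has exactly $2N(m)$ elements in each period of length $L$. Every $t\in T$ gives a positive integer solution $(x,y,m)$ of (\ref{markov}).

For an odd prime $p$ dividing $mD$, let $P_p$ be the exact power of $p$ in $mD$. We define a weight $w_p$ and a sign function $\ep_p\colon T\to\{\pm1\}$ as follows.

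If $p\mid m$, put $w_p=\log P_p$. The quotient $x/y$ is a root of $X^2-3mX+1$ modulo $P_p^2$. Since $p\nmid D$, there are exactly two such roots $\xi$ and $\xi^{-1}$, and $\xi^{-1}\equiv-\xi\pmod p$. Define $\ep_p(t)$ by
\[
x\equiv\xi^{\ep_p(t)}y\pmod{P_p^2}.
\]

If $p\mid 3m-2\sigma$ with $\sigma=\pm1$, put $w_p=\frac12\log P_p$. The identity
\begin{equation}\label{square}
Q(X,Y)=(Y-\sigma X)^2-(3m-2\sigma)XY
\end{equation}
shows that $y-\sigma x$ is one of the two square roots $\pm\xi$ of the unit $-m^2$ modulo $P_p$. Define $\ep_p(t)$ by
\[
y-\sigma x\equiv\ep_p(t)\,\xi\pmod{P_p}.
\]

\begin{lem}\label{half}
For each odd prime $p\mid mD$, the set $\{t\in T:\ep_p(t)=1\}$ has period $2L$ and contains exactly $2N(m)$ elements in each such period.
\end{lem}
\begin{proof}
Replacing $y$ by $3mx-y$ changes the sign of $x/y$ modulo $p$ if $p\mid m$, and that of $y-\sigma x$ modulo $p$ if $p\mid 3m-2\sigma$. Thus $\ep_p(-t)=-\ep_p(t)$.

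Interchanging $x$ and $y$ multiplies $\ep_p$ by $-1$ in the first case and by $-\sigma$ in the second. So translation by $L$ multiplies $\ep_p$ by a constant sign, and translation by $2L$ preserves it. Finally, $t\mapsto -t$ pairs the $4N(m)$ classes of $T$ modulo $2L$ into classes of opposite signs.
\end{proof}

\begin{lem}\label{gap}
For any distinct $t,t'\in T$ we have
\begin{equation}\label{gap1}
\sum_{p\mid m_0}w_p\,\ep_p(t)\ep_p(t')<|t-t'|
\end{equation}
and
\begin{equation}\label{gap2}
\sum_{p\mid m_0D_0}w_p\,\ep_p(t)\ep_p(t')<|t-t'|.
\end{equation}
\end{lem}
\begin{proof}
Let $f$ be the product of the $P_p$ with $p\mid m_0$ and $\ep_p(t)=\ep_p(t')$, and let $g$ be the corresponding product over $p\mid D_0$. The left sides of (\ref{gap1}) and (\ref{gap2}) are
\[
\log\frac{f^2}{m_0}\qquad\text{and}\qquad\log\frac{f^2g}{m_0\sqrt{D_0}}
\]
respectively.

By the definition of the signs, $f^2$ divides $xy'-x'y$, which is nonzero by (\ref{det}). Hence
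\[
f^2<\frac{m^2}{\sqrt D}e^{|t-t'|}<\frac m2e^{|t-t'|}\leq m_0e^{|t-t'|},
\]
which is (\ref{gap1}).

Next put $R=Q(x-x',y-y')$. By (\ref{chord}) we have $0<R<m^2e^{|t-t'|}$. If $p\mid f$, then $x-x'\equiv\xi^{\pm1}(y-y')\pmod{P_p^2}$, so $P_p^2\mid R$. If $p\mid g$, then $y-y'\equiv\sigma(x-x')\pmod{P_p}$, so $P_p\mid R$ by (\ref{square}). Thus $f^2g$ divides $R$. If $m$ is odd, then $m_0\sqrt{D_0}=m\sqrt D>m^2$, and (\ref{gap2}) follows.

Suppose that $m$ is even, so that $m\equiv 2\pmod 4$. Then $x,y,x',y'$ are odd, and $4f^2g$ divides $R$. By (\ref{square}),
\[
Dx^2y^2=\bigl((y-x)^2+m^2\bigr)\bigl((y+x)^2+m^2\bigr).
\]
One of $y\pm x$ is divisible by $4$ and the other is $2$ modulo $4$. So one factor on the right is exactly divisible by $4$ and the other by $8$. Hence $D_0=D/32>m^2/4$, and
\[
f^2g\leq\frac R4<\frac{m^2}{4}e^{|t-t'|}<m_0\sqrt{D_0}\,e^{|t-t'|}.\qedhere
\]
\end{proof}

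\section{Averaging over consecutive points}

This section and the next involve no arithmetic. Let $U\subset\BR$ be a nonempty discrete periodic set. Its \emph{density} $\kappa$ is the number of its elements in a period divided by the length of that period. List the elements in increasing order as $t_i$ with $i\in\BZ$. Then the mean of $t_{i+j}-t_i$, as $i$ runs over a period, is $j/\kappa$.

Let $S$ be a nonempty finite set. For each $s\in S$, let $w_s>0$ and $\ep_s\colon U\to\{\pm1\}$ be given, and put $W=\sum_{s\in S}w_s$. We assume that
\begin{equation}\label{code}
\sum_{s\in S}w_s\,\ep_s(t)\ep_s(t')\leq|t-t'|\qquad\text{for all distinct }t,t'\in U.
\end{equation}

\begin{lem}\label{heavy}
Suppose that $\ep_s$ is constant on $U$ for all $s$ in a subset of $S$ of total weight $w>0$. Then
\[
\kappa\leq\frac{4W}{3w^2}.
\]
\end{lem}
\begin{proof}
For integers $n\geq1$ and $h$, the hypothesis and (\ref{code}) give
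\[
n^2w\leq\sum_{s\in S}w_s\Bigl(\sum_{i=1}^n\ep_s(t_{h+i})\Bigr)^2
\leq nW+\sum_{i,j=1}^n|t_{h+i}-t_{h+j}|.
\]
Average over $h$ in a period. Since $\sum_{i,j=1}^n|i-j|=(n^3-n)/3$, we obtain
\[
nw-W\leq\frac{n^2-1}{3\kappa}.
\]
Put $u=W/w$ and take $n=\lceil 2u\rceil$. Then $n>u$, and $(n-2u)^2\leq 1$ gives $n^2-1\leq 4u(n-u)$. Therefore $w(n-u)\leq 4u(n-u)/(3\kappa)$, which is the assertion.
\end{proof}

\section{Eigenvalues and a second density bound}

If $S$ has $r$ elements, some weight is at least $W/r$, and Lemma \ref{heavy} leads to a bound of order $r^2/W$. We lower the exponent by considering the cube of a nonnegative matrix. For spherical codes this idea is due to I.~Balla, in his work on a conjecture of Tiet\"av\"ainen \cite{Tie} about codes just outside the Plotkin range. We give the full argument in the form we need.

\begin{lem}\label{rank}
Assume (\ref{code}), and suppose that $S$ has $r\geq 21$ elements. Then
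\[
\kappa<\frac{7.2\,r^{5/3}}{W}.
\]
\end{lem}
\begin{proof}
Put $n=3r$ and $\eta=(n-1)/\kappa$. It suffices to show that
\begin{equation}\label{eta}
W<2.4\,r^{2/3}\eta.
\end{equation}
This is clear if $W\leq\eta$, so assume that $c=W-\eta$ is positive.

By averaging, some $n$ consecutive elements of $U$ lie in an interval of length $\eta$. Call them $t_1,\dots,t_n$, and let $G$ be the matrix with entries
\[
G_{ij}=\sum_{s\in S}w_s\,\ep_s(t_i)\ep_s(t_j).
\]
It is positive semidefinite of rank at most $r$. Its diagonal entries equal $W$, and its other entries are at most $\eta$ by (\ref{code}). Let $J$ be the all-ones matrix and put
\[
B=cI+\eta J-G.
\]
This symmetric matrix has zero diagonal and nonnegative entries. Thus $\tr B=0$ and $\tr B^3\geq 0$.

As quadratic forms, we have $cI-G\leq B\leq cI+\eta J$. By the first inequality and the min-max principle, at least $n-r=2r$ eigenvalues of $B$ are $\geq c$. So $B$ has at most $r$ negative eigenvalues, and their absolute values sum to at least $2rc$. By H\"older's inequality, the cubes of these absolute values sum to at least $(2rc)^3/r^2=8rc^3$.

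By the second inequality, the largest eigenvalue of $B$ is at most $c+n\eta$ and all the others are at most $c$. Hence
\[
0\leq\tr B^3\leq(c+3r\eta)^3+3rc^3-8rc^3.
\]
Since $r\geq 21$, it follows that
\[
3r\eta\geq\bigl((5r)^{1/3}-1\bigr)c\geq\tfrac43r^{1/3}c.
\]
Therefore $W=c+\eta\leq\bigl(\frac94r^{2/3}+1\bigr)\eta$. This implies (\ref{eta}), because $r^{2/3}>7$.
\end{proof}

\section{Proofs of the Theorems}

We first prove Theorem \ref{thm2}, with the notation of Section 2.

Let $p$ be an odd prime dividing $mD$, and take $U=\{t\in T:\ep_p(t)=1\}$. By Lemma \ref{half}, its density is $N(m)/L$. Let $S$ be the set of primes dividing $m_0$ if $p\mid m$, and the set of primes dividing $m_0D_0$ if $p\mid D$. In both cases (\ref{code}) holds by Lemma \ref{gap}, so Lemma \ref{heavy} gives
\begin{equation}\label{main}
N(m)\leq\frac{4WL}{3w_p^2}.
\end{equation}

If $P$ is a power of $p$ dividing $m$, then $w_p\geq\log P$ and $W=\log m_0<\log 3m$. Since $L<\log 3m$, this proves (i).

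If $P$ is a power of $p$ dividing $3m\pm2$, then $w_p\geq\frac12\log P$ and $W=\log(m_0\sqrt{D_0})<2\log 3m$. This proves (ii).

For (iii), let $S$ be the set of the $r\geq1$ primes dividing $m_0$. Then $W=\log m_0\geq r\log 5$ and $L<W+\log 6$, so
\begin{equation}\label{ratio}
\frac LW<1+\frac{6}{5r}.
\end{equation}
Some $p\in S$ has $w_p\geq W/r$, and (\ref{main}) and (\ref{ratio}) give $N(m)<\frac43r(r+\frac65)$.

The inequality $r+\frac65\leq 3r^{2/3}$ holds for $r=1$ and $r=20$, and hence for $1\leq r\leq 20$ by concavity. Thus $N(m)<4r^{5/3}$ in this range. For $r\geq 21$ we apply Lemma \ref{rank} to $U=T$, whose density is $2N(m)/L$. With (\ref{ratio}) this gives
\[
N(m)<3.6\,r^{5/3}\,\frac LW<3.6\times1.06\,r^{5/3}<4r^{5/3}.
\]
This proves Theorem \ref{thm2}, and Theorem \ref{thm1} follows at once.

\medskip

We now prove Theorem \ref{thm3}. We may assume that $E(k)>0$. Put $d=k^2+1$ and, from now on, $L=2\log(k+\sqrt d)<2\log 3k$.

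To an integer solution of (\ref{duj}) with $x>0$, attach the real number $t$ with $x+y\sqrt d=ke^t$. If $0<y<k-1$, then
\[
0<\sinh t=\frac{y\sqrt d}{k}<k=\sinh\frac L2,
\]
so $0<t<L/2$. Conjugation replaces $t$ by $-t$, and multiplication by the unit $(k+\sqrt d)^2$ replaces $t$ by $t+L$. Hence the union $T$ of the sets $\pm t+L\BZ$ over these $E(k)$ solutions has density $2E(k)/L$, and each of its elements comes from an integer solution.

These solutions need not be primitive, so we use several signs for each prime. Let $k_0=k/2$ if $k\equiv 2\pmod 4$, and $k_0=k$ otherwise. Let $p$ be a prime dividing $k_0$, with exponent $e_p$. Then $d$ is the square of a unit of $\BZ_p$; for $p=2$ this holds because $d\equiv1\pmod{16}$. Fix a square root of $d$ in $\BZ_p$, and let $\nu_p(t)$ be the $p$-adic valuation of $x+y\sqrt d$. Then
\begin{equation}\label{nu}
0\leq\nu_p(t)\leq 2e_p,\qquad\nu_p(-t)=2e_p-\nu_p(t),\qquad\nu_p(t+L)=\nu_p(t).
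\end{equation}

For distinct $t,t'\in T$, put
\[
F=\prod_{p\mid k_0}p^{\,2e_p-|\nu_p(t)-\nu_p(t')|}.
\]
The identity
\[
2\sqrt d\,(x'y-xy')=(x+y\sqrt d)(x'-y'\sqrt d)-(x-y\sqrt d)(x'+y'\sqrt d)
\]
shows that $F$ divides $2(x'y-xy')$, and that it divides $x'y-xy'$ if $k_0$ is odd. On the other hand,
\[
0<|x'y-xy'|=\frac{k^2}{\sqrt d}\sinh|t-t'|<\frac k2e^{|t-t'|}.
\]
We always have $k_0\geq k/2$, and $k_0=k$ when $k_0$ is even. So in every case $F<k_0e^{|t-t'|}$.

Let $S$ be the set of pairs $(p,j)$ with $p\mid k_0$ and $1\leq j\leq 2e_p$. Put $w_{p,j}=\frac12\log p$, and let $\ep_{p,j}(t)$ be $1$ if $\nu_p(t)\geq j$ and $-1$ otherwise. Then $W=\log k_0$ and
\[
\sum_{(p,j)\in S}w_{p,j}\,\ep_{p,j}(t)\ep_{p,j}(t')=\log\frac F{k_0}<|t-t'|,
\]
so (\ref{code}) holds.

Finally, let $P>2$ be a power of a prime $p$ with $P\mid k$. Then $P$ divides $k_0$. By (\ref{nu}), the periodic set $U=\{t\in T:\nu_p(t)\geq e_p\}$ has density at least $E(k)/L$. The signs $\ep_{p,j}$ with $j\leq e_p$ are constant on $U$, and their total weight is at least $\frac12\log P$. Lemma \ref{heavy} gives
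\[
E(k)\leq\frac{16L\log k_0}{3(\log P)^2}<\frac{32}{3}\left(\frac{\log 3k}{\log P}\right)^2.
\]
For $k\geq3$, the largest prime power dividing $k$ exceeds $2$ and is at least $k^{1/\omega(k)}$. This gives the last assertion of Theorem \ref{thm3}.

\end{document}
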